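\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ch}{\mathfrak{C}_N}
\newcommand{\PN}{\mathfrak{P}_N}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_m}
\newcommand{\hh}{\widehat{\mathfrak{h}}}
\newcommand{\nh}{\widehat{\mathfrak{n}}}
\newcommand{\Ur}{\mathrm{U}}
\newcommand{\Ub}{\overline{\mathrm{U}}}
\newcommand{\Br}{\mathrm{B}}
\newcommand{\Bb}{\overline{\mathrm{B}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad}

\title{Cherednik algebras and Zhelobenko operators:\\ a reduction to rank one}
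\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection{}

This article concerns intertwining operators for the trigonometric Cherednik
algebra $\Ch$ with a parameter $\kappa\in\CC$. The algebra $\Ch$ contains the
crossed product $\Sym_N\ltimes\PN$ of the symmetric group with the ring of
Laurent polynomials in $x_1,\dots,x_N$, and has $N$ further generators
$z_1,\dots,z_N$.

Arakawa, Suzuki and Tsuchiya \cite{AST} constructed $\Ch$-modules from modules
of level $\kappa-m$ over the affine Lie algebra $\slh$. One tensors such a
module with $N$ copies of $\CC^m[t,t^{-1}]$ and takes coinvariants of the
negative nilpotent subalgebra. Let $Q$ be the $\Ch$-module obtained in this way
from the localized universal Verma module. The same space carries operators
$\eta_0,\dots,\eta_{m-1}$, one for each simple root of $\slh$, given by a
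formula of Zhelobenko \cite{Z,KO}. Khoroshkin and Nazarov proved that
\emph{all the operators $\eta_c$ commute with the action of\/ $\Ch$ on $Q$}.
This is Theorem~3.6, the main result, of \cite{KN3}. By specializing the
highest weight they obtained intertwining operators between induced
$\Ch$-modules. For the finite-dimensional counterpart see \cite{KN1} and the
recent survey \cite{KN4}.

The only proof of this theorem known to us is the original one. For $c>0$ it is
immediate, because $\Ch$ commutes with $\fsl_m$ even before coinvariants are
taken. The difficulty lies in $c=0$. In \cite{KN3} this case is reduced to
$c=1$ by the rotation $\pi$ of the Dynkin diagram, so the effect of $\pi$ on
$z_p$ has to be computed \cite[Proposition~2.4 and Corollary~2.5]{KN3}. For that
the authors pass to $\widehat{\mathfrak{gl}}_m$, admit rational functions of
$x_1,\dots,x_N$, and expand them into infinite series. They conjugate the
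series by $\pi$, regroup the boundary terms modulo the nilpotent subalgebra,
and then return to $\slh$.

\subsection{}

We give a proof which needs none of these steps. It treats all $c$ alike, for
every $m\geqslant2$ and every $\kappa$, and rests on two observations.

First, the commutator $[\eta_c,z_1]$ is linear over $\PN$. So it has to be
tested only on a set of generators of $Q$, and \emph{the generators may be
chosen to suit $c$}. Second, on suitable generators $z_1$ acts either by
multiplication by a Cartan element, or as the Casimir tensor of the subalgebra
$\fsl_2$ attached to $c$ plus such a multiplication. The Cartan elements in
question commute with this $\fsl_2$. Since $\eta_c$ is built from the same
$\fsl_2$, the theorem follows. The one calculation involved is
Proposition~\ref{window}, where a divided difference is applied to the
polynomials $1$, $x_p$ and $x_r$.

Several ingredients have earlier sources. That an $\fsl_2$-invariant operator
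commutes with $\eta_c$ is the argument of \cite{KN3} for $c>0$. Testing an
identity by commuting it with the variables is customary for Dunkl operators,
see \cite[Section~2]{EM}. We number the basis of $\CC^m[t,t^{-1}]$ by a single
integer, as in the theory of Fock spaces \cite{KMS}. For vectors not involving
$x_1,\dots,x_N$, Proposition~\ref{window} is the calculation behind the
realization of standard modules in \cite[Subsection~5.3]{AST} and
\cite[Section~1]{KN2}. Similar evaluations of Uglov's matrix Dunkl--Cherednik
operators on monomials appear in \cite[Sections~3 and~4]{K}.

The theorem is also closely related to the compatibility of the trigonometric
Knizhnik--Zamolodchikov equations with the dynamical difference equations.
Tarasov and Varchenko \cite{TV} proved that compatibility using the invariance
of the Casimir tensor, fusion matrices, and minuscule coweights, which play the
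part of $\pi$. Etingof and Varchenko \cite{EV} derived it from intertwining
operators of affine Verma modules. We use neither theory.

\subsection{}

Section~\ref{sec1} introduces the $\Ch$-module $Q$ and proves
Proposition~\ref{window}. Section~\ref{sec2} defines the Zhelobenko operators
and proves the main result, Theorem~\ref{main}. Beyond standard facts on $\slh$
we quote only the existence of the action of $\Ch$, without which the theorem
could not be stated. Section~\ref{sec3} is not needed for the theorem. It shows
that Proposition~\ref{window} also yields the intertwining operators of
\cite{KN3} for the whole extended affine Weyl group.

\section{Cherednik algebras}\label{sec1}

\subsection{}

Fix $N\geqslant1$, $m\geqslant2$ and $\kappa\in\CC$, and put $\ell=\kappa-m$.
Let $\PN=\CC[x_1^{\pm1},\dots,x_N^{\pm1}]$, and write $\sigma_{pq}\in\Sym_N$
for the transposition of $p$ and $q$. The \emph{trigonometric Cherednik
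algebra} $\Ch$ is generated by $\Sym_N\ltimes\PN$ and $z_1,\dots,z_N$ with the
following relations, where $\sigma\in\Sym_N$ and $p\neq q$:
\begin{gather}
\sigma z_p\sigma^{-1}=z_{\sigma(p)},\qquad
[z_p,z_q]=\sigma_{pq}(z_p-z_q),\label{zz}\\
[z_p,x_q]=-x_p\sigma_{pq},\qquad
[z_p,x_p]=\kappa x_p+\sum_{r\neq p}x_p\sigma_{pr}.\label{zx}
\end{gather}

\subsection{}

The Lie algebra $\slh=\fsl_m[t,t^{-1}]\oplus\CC C$ has $C$ central and
\[
[Xt^i,Yt^j]=[X,Y]\,t^{i+j}+i\,\delta_{i,-j}\operatorname{tr}(XY)\,C .
\]
We have $\slh=\nh\oplus\hh\oplus\nh'$, where $\hh$ is spanned by $C$ and the
diagonal matrices in $\fsl_m$. The subalgebra $\nh$ is spanned by
$t^{-1}\fsl_m[t^{-1}]$ and the matrix units $E_{ab}$ with $a>b$, and $\nh'$ by
$t\,\fsl_m[t]$ and the $E_{ab}$ with $a<b$. Let $I$ be the identity matrix.

Take the $\slh$-module
\[
L=(\CC^m[t,t^{-1}])^{\ot N}=\PN\ot(\CC^m)^{\ot N},
\]
on which $C$ acts as zero. Here $x_p$ is the variable $t$ of the $p$th tensor
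factor. A superscript $(p)$ will indicate an operator acting on that factor.
The algebra $\Sym_N\ltimes\PN$ acts on $L$ by permutations of the factors and by
multiplications, and this action commutes with $\slh$. On $L$ we can write
$\sigma_{pr}=\sigma'_{pr}\sigma''_{pr}$, where $\sigma'_{pr}$ exchanges only the
variables $x_p,x_r$ and $\sigma''_{pr}$ exchanges only the two copies of
$\CC^m$.

The following construction is due to \cite[Section~4]{AST}; detailed proofs are
in \cite[Sections~2 and~3]{KN2}. \emph{Let $V$ be an $\slh$-module on which $C$
acts as $\ell$, and in which every vector is killed by $t^i\fsl_m[t]$ for some
$i$. Then the action of\/ $\Sym_N\ltimes\PN$ on $L\ot V$ extends to an action
of\/ $\Ch$ preserving the subspace $\nh\,(L\ot V)$, with $z_p$ acting as}
\begin{equation}\label{cher}
\kappa\,x_p\frac{\partial}{\partial x_p}
+\sum_{r\neq p}\frac{x_p}{x_p-x_r}(1-\sigma'_{pr})\,\sigma''_{pr}
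+\sum_{i\geqslant0}\sum_{a,b=1}^m
x_p^{-i}E_{ab}^{(p)}\ot\Bigl(E_{ba}-\frac{\delta_{ab}}m\,I\Bigr)t^i .
\end{equation}

\subsection{}

Let $\Ub(\hh)\subset\Ub(\slh)$ be the rings obtained from the enveloping
algebras $\Ur(\hh)\subset\Ur(\slh)$ by inverting all
$E_{aa}-E_{bb}+iC+j$ with $a\neq b$ and $i,j\in\ZZ$. Put
\[
\Br=L\ot\Ur(\slh),\qquad \Bb=L\ot\Ub(\slh).
\]
An element $X\in\slh$ acts on these spaces on both sides, by
\[
X(w\ot A)=Xw\ot A+w\ot XA,\qquad (w\ot A)X=w\ot AX,
\]
and we set $\ad_XY=XY-YX$. The space $\Bb$ is spanned by weight vectors $Y$ for
$\ad\hh$. Multiplying such a $Y$ by a denominator on the left is the same as
multiplying it by another denominator on the right. Hence $\Bb$ is a
$\Ub(\slh)$-bimodule, and $\Ub(\hh)\,Y=Y\,\Ub(\hh)$ for each weight vector $Y$.

The space which we study is
\[
Q=\Bb\big/\bigl(\nh\,\Bb+\Bb\,\nh'+\Bb\,(C-\ell)\bigr).
\]
It is a right module over the commutative ring $R=\Ub(\hh)/(C-\ell)$. Write
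$\cl Y$ for the image of $Y\in\Bb$ in $Q$. For $w\in L$ we have
\begin{equation}\label{move}
\cl{w\ot X}=-\cl{Xw\ot1}\ \text{ if }X\in\nh,\qquad
\cl{w\ot X}=0\ \text{ if }X\in\nh'.
\end{equation}
Let $V$ be the quotient of $\Ub(\slh)$ by the left ideal generated by $\nh'$ and
$C-\ell$. This is the localized universal Verma module, and
$Q=(L\ot V)/\nh\,(L\ot V)$. Thus $\Ch$ acts on $Q$ by $R$-linear operators. The
Poincar\'e--Birkhoff--Witt theorem gives $V\cong\Ur(\nh)\ot R$, so
$Q\cong L\ot R$.

\subsection{}

Let $e_1,\dots,e_m$ be the standard basis of $\CC^m$. Write any integer as
$j=a-im$ with $1\leqslant a\leqslant m$, and put
\[
e_j=e_at^i,\qquad X_j=E_{aa}-\frac1m\,I+iC\in\hh,\qquad D_j=X_j-j+1\in R .
\]
Since $\kappa=\ell+m$, we have $D_j=D_a+i\kappa$. For
$\kk=(k_1,\dots,k_N)\in\ZZ^N$ put
\[
e_\kk=e_{k_1}\ot\dots\ot e_{k_N}\in L,\qquad v_\kk=\cl{e_\kk\ot1}\in Q .
\]
The vectors $v_\kk$ form a basis of $Q$ over $R$. The group $\Sym_N$ permutes
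the entries of $\kk$, and $x_q$ lowers the entry $k_q$ by $m$.

\begin{prop}\label{window}
If\/ $|k_r-k_p|<m$ for all $r$, then
\[
z_p\,v_\kk=v_\kk D_{k_p}-\sum_{r:\ k_r<k_p}\sigma_{pr}\,v_\kk .
\]
\end{prop}

\begin{proof}
Write $k_r=a_r-i_rm$ as above, and apply \eqref{cher} to $e_\kk\ot1$. The
derivative gives $\kappa i_pv_\kk$. By \eqref{move}, the last sum in
\eqref{cher} contributes only for $i=0$ and $a\leqslant b=a_p$. The term with
$a=b$ gives $v_\kk X_b$, and each of the $b-1$ terms with $a<b$ gives
\[
-\cl{E_{ba}E^{(p)}_{ab}e_\kk\ot1}
=-v_\kk-\sum_{r:\ a_r=a}\cl{\sigma''_{pr}e_\kk\ot1}.
\]
The explicit multiples of $v_\kk$ add up to
$v_\kk(\kappa i_p+X_b-b+1)=v_\kk D_{k_p}$. What remains is the sum over
$r\neq p$ of
\begin{equation}\label{rest}
\cl{(T_r-\chi_r)\,\sigma''_{pr}e_\kk\ot1},\qquad
T_r=\frac{x_p}{x_p-x_r}(1-\sigma'_{pr}),
\end{equation}
where $\chi_r=1$ if $a_r<a_p$ and $\chi_r=0$ otherwise. The operator $T_r$ is
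linear over the $\sigma'_{pr}$-invariant Laurent polynomials, and sends
$1,x_p,x_r$ to $0,x_p,-x_p$. The hypothesis leaves three cases.
\begin{itemize}
\item $i_r=i_p$. Then $T_r$ acts in \eqref{rest} as $0$, and
$\sigma''_{pr}e_\kk=\sigma_{pr}e_\kk$. Here $\chi_r=1$ exactly when $k_r<k_p$.
\item $i_r=i_p-1$. Then $k_r>k_p$ and $\chi_r=1$, while $T_r$ acts as $1$.
\item $i_r=i_p+1$. Then $k_r<k_p$ and $\chi_r=0$, while $T_r$ acts as
$-\sigma'_{pr}$.
\end{itemize}
In each case \eqref{rest} equals $-\sigma_{pr}v_\kk$ if $k_r<k_p$, and is zero
otherwise.
\end{proof}

\section{Zhelobenko operators}\label{sec2}

\subsection{}

The Chevalley generators of $\slh$ are $E_0=E_{m1}t$, $F_0=E_{1m}t^{-1}$ and
$E_c=E_{c,c+1}$, $F_c=E_{c+1,c}$ for $0<c<m$. Throughout this section fix
$c\in\{0,\dots,m-1\}$ and consider the $\fsl_2$-triple
\[
E=E_c,\qquad F=F_c,\qquad H=X_c-X_{c+1}.
\]
For $j\equiv c\pmod m$ we have $Ee_{j+1}=e_j$ and $Fe_j=e_{j+1}$. Each of $E$
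and $F$ kills the remaining basis vectors.

Let $\tau=\tau_c$ be the permutation of $\ZZ$ which exchanges $j$ and $j+1$
whenever $j\equiv c\pmod m$. It acts on $\CC^m[t,t^{-1}]$ by
$e_j\mapsto e_{\tau(j)}$. Conjugation by this operator on $\nh\oplus\nh'$
extends to an automorphism of $\slh$ with $X_j\mapsto X_{\tau(j)}$. This
automorphism fixes $C$, exchanges $E$ and $F$, and sends $H$ to $-H$. We let
$\tau$ act on $L$, $\Br$ and $\Bb$ diagonally.

Define $\varepsilon\in\hh^*$ by $[X,E]=\varepsilon(X)E$, so that
$\varepsilon(X_j)=\tau(j)-j$. The substitution
$X\mapsto\tau X+\varepsilon(\tau X)$ for $X\in\hh$ fixes $C$ and permutes the
denominators. It therefore defines an automorphism $A\mapsto\tau\circ A$ of
$R$, and
\[
\tau\circ D_j=D_{\tau(j)}.
\]

Zhelobenko's map $\xi:\Br\to\Bb$ is
\[
\xi(Y)=\sum_{n\geqslant0}G_n\ad_F^{\,n}Y,\qquad
G_n=\bigl(n!\,H(H-1)\cdots(H-n+1)\bigr)^{-1}E^n .
\]
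The sum is finite for every $Y\in\Br$, since $\ad_F$ is locally nilpotent on
$\Br$.

\subsection{}

The \emph{Zhelobenko operator} $\eta=\eta_c$ on $Q$ is defined by
\begin{equation}\label{eta}
\eta\bigl(\cl YA\bigr)=\cl{\xi\tau Y}\,(\tau\circ A)
\qquad\text{for }Y\in\Br,\ A\in R .
\end{equation}
This is the operator of \cite[Subsection~3.5]{KN3}. The definition is justified
by a calculation going back to \cite{Z}, see also \cite{KO} and
\cite[Section~3]{KN1}. It does not involve $\Ch$, and we include it for
completeness.

\begin{prop}
The formula \eqref{eta} gives a well-defined linear operator on $Q$.
\end{prop}

\begin{proof}
Let $\equiv$ denote congruence modulo $F\,\Bb$. For $Y\in\Br$ put
$Y_n=\ad_F^{\,n}Y$; terms with negative index are zero. The relations of
$\fsl_2$, in particular $[E^n,F]=n(H-n+1)E^{n-1}$, give
\[
G_nF\in G_{n-1}+F\,\Ub(\slh),\quad G_nH=(H-2n)G_n,\quad
G_nE=(n+1)(H-n)G_{n+1}.
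\]
By the Leibniz rule,
\begin{align*}
\xi(YF)&=\textstyle\sum G_n(FY_n-Y_{n+1})\equiv0,\\
\xi(HY)&=\textstyle\sum G_n(HY_n+2nFY_{n-1})\equiv(H+2)\,\xi(Y),\\
\xi(EY)&=\textstyle\sum G_n\bigl(EY_n-nHY_{n-1}-n(n-1)FY_{n-2}\bigr)\\
&\equiv\textstyle\sum(n+1)\bigl((H-n)-(H-2n-2)-(n+2)\bigr)G_{n+1}Y_n=0 .
\end{align*}
The kernel of $\varepsilon$ commutes with $E$ and $F$, so the second line gives
$\xi(XY)\equiv(X+\varepsilon(X))\,\xi(Y)$ for all $X\in\hh$. As $\xi$ commutes
with $\ad_X$, also $\xi(YX)\equiv\xi(Y)(X+\varepsilon(X))$. Hence the right side
of \eqref{eta} defines a map from $\Bb=\Br\ot_{\Ur(\hh)}\Ub(\hh)$ to $Q$, which
kills $\Bb\,(C-\ell)$.

Write $\nh=\CC F\oplus\nh_c$ and $\nh'=\CC E\oplus\nh'_c$, where $\nh_c$ and
$\nh'_c$ are the sums of the other affine root spaces. Since $E$ belongs to a
simple root, these two sums are stable under $\tau$ and under the adjoint action
of $E$, $F$ and $\hh$. So $\xi\tau$ maps $\nh_c\Br$ into $\nh\,\Bb$, and
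$\Br\,\nh'_c$ into $\Bb\,\nh'$. By the congruences above it maps $F\,\Br$ and
$\Br E$ into $F\,\Bb$. Thus our map factors through $Q$.
\end{proof}

\subsection{}

We can now prove the theorem of Khoroshkin and Nazarov.

\begin{theorem}\label{main}
For every $\kappa\in\CC$ and $c=0,\dots,m-1$, the operator $\eta_c$ is an
endomorphism of the $\Ch$-module $Q$.
\end{theorem}

\begin{proof}
The action of $\Sym_N\ltimes\PN$ on $L$ commutes with $\slh$ and $\tau$, so its
action on $Q$ commutes with $\eta$. By \eqref{zz} it remains to show that
$\Delta=[\eta,z_1]$ is zero. By \eqref{zx} the commutator $[z_1,x_q]$ lies in
$\Sym_N\ltimes\PN$, whence
\[
[\Delta,x_q]=[\eta,[z_1,x_q]]=0 .
\]
The kernel of $\Delta$ is thus stable under $\PN$. By \eqref{eta} it is also
stable under $R$. So it suffices to prove $\Delta v_\kk=0$ for one $\kk$ in each
class modulo $m\ZZ^N$.

The orbits of $\tau$ on $\{c,\dots,c+m-1\}$ are the pair $\{c,c+1\}$ and $m-2$
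single points. Take an orbit $K$ with least element $b$, and let $M\subset L$ be
the span of the $e_\kk$ with
\[
k_1\in K,\qquad b\leqslant k_2,\dots,k_N<b+m .
\]
As $K$ varies, these $\kk$ represent all classes modulo $m\ZZ^N$, and
Proposition~\ref{window} with $p=1$ applies to each of them. Both $K$ and
$\{b,\dots,b+m-1\}$ are $\tau$-stable, so $M$ is preserved by $E$, $F$ and
$\tau$. Since $\ad_F(w\ot1)=Fw\ot1$ and $E^n(w\ot1)\in E^nw\ot1+\Br E$, we get
\begin{equation}\label{stable}
\xi\tau(M\ot1)\subset M\ot\Ub(\hh)+\Bb E .
\end{equation}
In particular, $\eta$ preserves the subspace $\cl{M\ot1}R$ of $Q$.

Let $K=\{b\}$. By Proposition~\ref{window}, $z_1$ acts on this subspace as
multiplication by $D_b$. Since $\tau\circ D_b=D_b$, it commutes there with
$\eta$.

Let $K=\{c,c+1\}$. Consider the operator
\[
\Omega=E^{(1)}\ot F+F^{(1)}\ot E+\tfrac12\,H^{(1)}\ot H
+1\ot\bigl(\tfrac12(X_c+X_{c+1})-c+1\bigr)
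\]
on $\Br$ and $\Bb$, the second tensor factors acting by left multiplication. Its
first three terms form the Casimir tensor of $\fsl_2$, while $X_c+X_{c+1}$
commutes with this $\fsl_2$ and is fixed by $\tau$. So $\Omega$ commutes with
the left action of $E,F,H$, with the right action of $\Ub(\slh)$, and with
$\tau$. Hence it commutes with $\xi\tau$.

For $e_\kk\in M$ the rules \eqref{move} give $\cl{\Omega(e_\kk\ot1)}=v_\kk D_c$
if $k_1=c$. If $k_1=c+1$, they give
\[
\cl{\Omega(e_\kk\ot1)}=v_\kk(D_{c+1}+1)-\cl{FE^{(1)}e_\kk\ot1}
=v_\kk D_{c+1}-\sum_{r:\ k_r=c}\sigma_{1r}v_\kk .
\]
In both cases this is $z_1v_\kk$, by Proposition~\ref{window}. As $\Omega$
commutes with right multiplications, $\cl{\Omega Y}=z_1\cl Y$ for every $Y$ in
the right side of \eqref{stable}. Therefore, for $Y\in M\ot1$,
\[
z_1\eta\cl Y=z_1\cl{\xi\tau Y}=\cl{\Omega\,\xi\tau Y}
=\cl{\xi\tau\,\Omega Y}=\eta\cl{\Omega Y}=\eta z_1\cl Y .\qedhere
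\]
\end{proof}

\section{Intertwining operators}\label{sec3}

\subsection{}

Let $\lambda,\mu\in\CC^m$ be such that the $\nu_a=\lambda_a-\mu_a$ are
non-negative integers with sum $N$. Put
$\Sym_\nu=\Sym_{\nu_1}\times\dots\times\Sym_{\nu_m}\subset\Sym_N$ and
$u_p=z_p+\sum_{r<p}\sigma_{rp}$. The \emph{induced module}
$\widehat S^{\,\lambda}_\mu$ of $\Ch$ has one generator $s$, with the defining
relations $\sigma s=s$ for $\sigma\in\Sym_\nu$ and
\[
u_ps=(\mu_a-a+h)\,s\qquad\text{for }p=\nu_1+\dots+\nu_{a-1}+h,
\quad1\leqslant h\leqslant\nu_a .
\]

Assume that $\mu_a-\mu_b\notin\ZZ+\kappa\ZZ$ for $1\leqslant a<b\leqslant m$.
Extend $\mu$ to all integer indices by $\mu_{j-m}=\mu_j+\ell$, and likewise
$\lambda$. Put $f_\mu=-(\mu_1+\dots+\mu_m)/m$. By the assumption there is a
homomorphism
\begin{equation}\label{char}
R\to\CC,\qquad D_j\mapsto\mu_j-j+1+f_\mu .
\end{equation}
The specialization $Q_\mu=Q\ot_R\CC$ is the space of $\nh$-coinvariants of the
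tensor product of $L$ with an ordinary Verma module of level $\ell$. We twist
the action of $\Ch$ on $Q_\mu$ by the automorphism $z_p\mapsto z_p-f_\mu$,
identical on $\Sym_N\ltimes\PN$. Let $Q_\mu^\lambda\subset Q_\mu$ be the weight
subspace spanned by the $v_\kk$ having exactly $\nu_a$ entries congruent to $a$
modulo $m$, for each $a$. We recover \cite[Proposition~5.2.3]{AST} for these
weights.

\begin{prop}\label{induced}
With the twisted action, $Q_\mu^\lambda$ is a $\Ch$-module isomorphic to
$\widehat S^{\,\lambda}_\mu$.
\end{prop}

\begin{proof}
Let $\kk$ be weakly increasing, with $\nu_a$ entries equal to $a$. Then $v_\kk$
is fixed by $\Sym_\nu$, and Proposition~\ref{window} gives
$u_pv_\kk=v_\kk(D_a+h-1)$ in $Q$. So $s\mapsto v_\kk$ defines a homomorphism
$\widehat S^{\,\lambda}_\mu\to Q_\mu$. By the relations of $\Ch$, its source is
spanned by the vectors $x_1^{i_1}\cdots x_N^{i_N}\sigma s$ with
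$\sigma\in\Sym_N/\Sym_\nu$. These are mapped bijectively onto the basis of
$Q_\mu^\lambda$.
\end{proof}

\subsection{}

Let $\pi$ be the permutation $j\mapsto j+1$ of $\ZZ$. It acts on
$\CC^m[t,t^{-1}]$ by $e_j\mapsto e_{j+1}$. Conjugation by this operator
preserves $\nh$ and $\nh'$, and extends to an automorphism of $\slh$ with
$X_j\mapsto X_{j+1}+C/m$. The resulting action on $Q$ is
\[
\pi(v_\kk A)=v_{\kk+(1,\dots,1)}\,\pi(A),\qquad \pi(D_j)=D_{j+1}+\kappa/m .
\]
The next statement is the case of \cite[Corollary~2.5]{KN3} on which the
original proof of Theorem~\ref{main} depends.

\begin{prop}\label{rotation}
On $Q$ we have $\pi z_p=(z_p+\kappa/m)\,\pi$.
\end{prop}

\begin{proof}
Since $\pi$ commutes with $\Sym_N\ltimes\PN$, the kernel of the difference of
the two sides is stable under $\PN$ and $R$, just as for $\Delta$. By
Proposition~\ref{window} it contains every $v_\kk$ with
$\kk\in\{1,\dots,m\}^N$.
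\end{proof}

The \emph{extended affine Weyl group} is the group of permutations of $\ZZ$
generated by $\pi$ and $\tau_0,\dots,\tau_{m-1}$. Its shifted action on
sequences is given by $(\omega\circ\mu)_{\omega(j)}-\omega(j)=\mu_j-j$. This
action preserves our assumptions on $\lambda$ and $\mu$.

\begin{cor}
For $\omega=\pi^g\tau_c\cdots\tau_d$, the operator $\pi^g\eta_c\cdots\eta_d$
induces a homomorphism of\/ $\Ch$-modules
$\widehat S^{\,\lambda}_\mu\to
\widehat S^{\,\omega\circ\lambda}_{\omega\circ\mu}$.
\end{cor}

\begin{proof}
It suffices to take $\omega=\tau_c$ and $\omega=\pi$. We have
$f_{\tau_c\circ\mu}=f_\mu$ and $f_{\pi\circ\mu}=f_\mu-\kappa/m$. Comparing
\eqref{char} with the formulas for $\tau_c\circ D_j$ and $\pi(D_j)$, we see that
$\eta_c$ and $\pi$ descend to maps $Q_\mu\to Q_{\omega\circ\mu}$. These
intertwine the twisted actions by Theorem~\ref{main} and
Proposition~\ref{rotation}. As $\xi$ commutes with $\ad\hh$, they send
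$Q_\mu^\lambda$ to $Q_{\omega\circ\mu}^{\omega\circ\lambda}$. Now apply
Proposition~\ref{induced}.
\end{proof}

\end{document}
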